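# A short proof of the Fenley–Mosher theorem on quasigeodesic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenley and Mosher proved that a pseudo-Anosov flow almost transverse to a taut finite depth foliation of a closed hyperbolic 3-manifold is quasigeodesic. We give a short proof that uses neither sutured hierarchies nor the behaviour of orbits at infinity. We count the crossings of an orbit with finitely many leaves and insert this count into the standard proof of the Morse lemma.

## 1. Introduction

Throughout, $M$ is a closed oriented hyperbolic 3-manifold, and flows are generated by continuous nowhere-zero vector fields. A flow and its lift to $\mathbb H^3$ have the same name, and we write $x\cdot t$ for the flow under discussion. The flow is (uniformly) *quasigeodesic* if there is $K$ such that
$$|t|\le K\,d(x,x\cdot t)+K\qquad\text{for all }x\in\mathbb H^3,\ t\in\mathbb R .$$
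The opposite linear bound is automatic. We prove the Main Theorem stated in the introduction of [FM].

**Theorem 1 (Fenley–Mosher).** *Let $\zeta\ne0$ in $H_2(M)$, and let $\mathcal F$ be a taut finite depth foliation whose compact leaves represent $\zeta$. Every pseudo-Anosov flow $\Phi$ almost transverse to $\mathcal F$ is quasigeodesic.*

**Previous work.** Cannon and Thurston [CT] proved this for pseudo-Anosov suspensions. Zeghib [Ze] showed, by counting crossings with a fibre, that every flow transverse to a fibration is quasigeodesic. Mosher [Mo1] gave examples in depth one.

The proof in [FM] is the simplest I know of in the literature. In the arXiv version it has five parts:

1. It builds a hierarchy of branched surfaces and sutured manifolds from $\mathcal F$.
2. It proves a criterion for quasigeodesic behaviour (Theorem B there): orbits should have endpoints at infinity that are distinct and vary continuously.
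3. It verifies this criterion at each level of the hierarchy, assuming that the orbit space is Hausdorff. This uses Susskind's theorem on intersections of limit sets, the convergence property of Kleinian groups, and the local-to-global principle for quasigeodesics.
4. It proves that the orbit space is Hausdorff.
5. When the compact leaves are fibres, it sketches a second induction, based on Nielsen theory for return maps of noncompact leaves.

Fenley [F2] later proved that a pseudo-Anosov flow on $M$ is quasigeodesic exactly when its free homotopy classes of closed orbits have bounded size. That proof is much longer and ends by applying the criterion in part 2. For Anosov flows see also [F3].

**What is new.** A set $A\subset\mathbb H^3$ is *$R$-quasiconvex* if every geodesic segment with endpoints in $A$ lies within distance $R$ of $A$. We replace parts 1–3 by a direct proof of the following statement. It assumes nothing about the orbit space, and to my knowledge it is new. A *fibre* means a fibre of a fibration $M\to S^1$.

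**Theorem 2.** *Let $\Psi$ be any flow transverse to a taut finite depth foliation $\mathcal F$ of $M$, and let $S$ be a compact leaf. Suppose that $S$ is not a fibre, or that every orbit meets $S$. Then there is $R$ such that every orbit segment of $\Psi$ in $\mathbb H^3$ is $R$-quasiconvex.*

Like [FM], we argue by induction on depth. Finitely many leaves cut an orbit segment into pieces that are quasiconvex by induction. The number of pieces is at most linear in the distance between the endpoints. This count alone forces quasiconvexity, however the pieces fit together.

Two short lemmas on pseudo-Anosov flows then give Theorem 1. One takes the place of part 4 and uses the same idea. The other replaces part 5 by a separation argument.

No result of [FM] is assumed. The classical facts we quote are listed in §2. All of them are also used in [FM], except transitivity, which we need only when $S$ is a fibre.

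## 2. Definitions and quoted facts

### Foliations

As in [FM], a taut foliation is transversely oriented and each leaf meets a closed transversal. Compact leaves are therefore nonseparating. A *box* is a small open foliation chart $D^2\times(0,1)$, relatively compact in a larger chart.

In a finite depth foliation the leaves are proper and their depths are bounded. The leaves of depth $0$ are the compact ones. If $L$ has depth $k$, then $\overline L\setminus L$ consists of leaves of depth less than $k$. *Proper* means that each point of $L$ lies in a box meeting $L$ in one plaque. (In [FM], proper means that $\overline L\setminus L$ is closed, which implies this. The plaques of $L$ in a small box then form a countable closed set, so one is isolated, and being isolated propagates along $L$.)

**(N)** (Novikov [No]; see [So] for $C^0$ foliations.) Each leaf of a taut foliation of $M$ lifts to properly embedded planes in $\mathbb H^3$.

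In particular, leaves are incompressible and each lifted leaf separates $\mathbb H^3$. A transverse flow always crosses it in the same direction, so *a lifted orbit meets a lifted leaf at most once*.

### Kleinian groups

A subgroup of $\pi_1M$ is *convex cocompact* if its orbits in $\mathbb H^3$ are quasiconvex. Equivalently, it is finitely generated and its orbit map is a quasi-isometric embedding.

**(K1)** (Thurston [Th], Bonahon [Bo].) A closed, connected, oriented, nonseparating incompressible surface embedded in $M$ is either a fibre or quasi-Fuchsian. In the second case its lifts are quasiconvex.

**(K2)** (Thurston; see [Mor, Proposition 7.1].) If $G<\pi_1M$ is convex cocompact and has infinite index, then every finitely generated subgroup of $G$ is convex cocompact.

### Pseudo-Anosov flows

These facts are used only in §5. Let $\Phi$ be pseudo-Anosov. For $x\in\mathbb H^3$ let $W(x)$ be the lifted weak unstable leaf through $x$, including all its prongs if it is singular. It is a union of orbits. Two rays *fellow travel* if they stay within distance $1$ after an increasing reparametrization.

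**(P1)** (Stable manifolds and local product structure; see [BM, Chapter 1].)

- (a) Any two orbits in $W(x)$ are backward asymptotic, after reparametrization.
- (b) If $x'\in W(x)$ is close enough to $x$ within the leaf, the backward rays of $x'$ and $x$ fellow travel.
- (c) If $x'\in\mathbb H^3$ is close enough to $x$, its local stable leaf meets $W(x)$. Its forward ray then fellow travels a forward ray in $W(x)$.

**(P2)** (Gabai–Oertel [GO], applied to the essential lamination obtained by splitting open the singular leaves; see also [BM, §1.3].) Each $W(x)$ is properly embedded and separates $\mathbb H^3$.

**(P3)** (Mosher [Mo2]; Brunella [Br] for Anosov flows.) Since $M$ is atoroidal, $\Phi$ is transitive: some orbit accumulates at every point of $M$ as $t\to-\infty$.

Finally, $\Phi$ is *almost transverse* to $\mathcal F$ if blowing up some singular orbits into finite unions of invariant annuli gives a flow $\Psi$ transverse to $\mathcal F$. We use only the following parts of this definition. There is a collapsing map $q:M\to M$, homotopic to the identity. It carries each $\Psi$-orbit onto a $\Phi$-orbit by an increasing homeomorphism of the time axis, and $q^{-1}(q(s))=\{s\}$ for $s$ off the annuli.

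The map $q$ is onto. Lifting the homotopy gives an equivariant lift of $q$ to $\mathbb H^3$, also called $q$, which moves points at most some distance $c$.

## 3. Two geometric lemmas

The first proof is the standard proof of the Morse lemma [BH, III.H.1.6–1.7], with the number of pieces in place of length. A path is called quasiconvex if its image is.

**Lemma 3.** *Given $R$ and $C$, there is $R'$ with the following property. Let $\gamma$ be a compact path in $\mathbb H^3$. Suppose that each subpath, with endpoints $u$ and $v$, is a concatenation of at most $C(d(u,v)+1)$ paths that are $R$-quasiconvex. Then $\gamma$ is $R'$-quasiconvex.*

*Proof.* Triangles in $\mathbb H^3$ are $1$-slim. By repeated bisection, the geodesic joining the ends of a broken geodesic with $n$ sides lies within $\lceil\log_2n\rceil$ of it. So the geodesic joining the ends of a concatenation of $n$ paths that are $R$-quasiconvex lies within $R+\lceil\log_2 n\rceil$ of that concatenation.

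Let $x,y\in\gamma$. Let $p$ be a point of the geodesic $[x,y]$ farthest from $\gamma$, and put $D=d(p,\gamma)$. Choose $x'\in[x,p]$ with $d(x',p)=2D$, and $u\in\gamma$ with $d(u,x')\le D$. If $d(x,p)<2D$, take $u=x'=x$ instead. Choose $y'\in[p,y]$ and $v\in\gamma$ in the same way. Then $d(u,v)\le 6D$.

Go from $x'$ to $u$ along a geodesic, from $u$ to $v$ along $\gamma$, and from $v$ to $y'$ along a geodesic. This path stays at distance at least $D$ from $p$, and it consists of at most $C(6D+1)+2$ pieces that are $R$-quasiconvex. Since $p\in[x',y']$,
$$D\le R+1+\log_2\bigl(C(6D+1)+2\bigr).$$
This bounds $D$ in terms of $R$ and $C$. ∎

The idea of using (K1) and (K2) to rule out distortion comes from [FM], where it is credited to Canary. We apply it to an arbitrary union of boxes, which need not be $\pi_1$-injective.

**Lemma 4.** *Let $P$ be the union of finitely many boxes of a taut foliation of $M$. Suppose that $P=M$, or that $P$ misses a compact leaf $S$ that is not a fibre. Then there is $C$ with the following property. Any two points $u,v$ in one component of the preimage of $P$ in $\mathbb H^3$ lie in a connected union of at most $C(d(u,v)+1)$ lifts of these boxes.*

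*Proof.* There are finitely many components up to deck transformations, so fix one component $Q$, with stabilizer $H$. Form a graph whose vertices are the lifted boxes in $Q$, joining two if they intersect. This graph is connected and locally finite, and $H$ acts on it freely with finite quotient. So $H$ is finitely generated and equivariantly quasi-isometric to the graph. It therefore suffices to show that $H$ is convex cocompact.

If $P=M$, then $H=\pi_1M$ and we are done. Otherwise cut $\mathbb H^3$ along the lifts of $S$, and let $N$ be the closed piece containing $Q$. Its stabilizer $G$ contains $H$ and acts cocompactly on $N$.

A geodesic with endpoints in $N$ that leaves through a lift of $S$ must return through the same lift. These lifts are uniformly quasiconvex by (K1). Hence $N$ is quasiconvex and $G$ is convex cocompact. Elements of $G$ have intersection number zero with the nonseparating surface $S$, so $G$ has infinite index in $\pi_1M$. Now (K2) applies to $H$. ∎

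## 4. Proof of Theorem 2

Call a subset of $M$ *good* if there is $R$ such that every orbit segment contained in it has $R$-quasiconvex lifts. We must show that $M$ is good.

Let $X_k\subset M$ be the union of the orbits that meet no leaf of depth less than $k$. For any leaf $L$ and any $T>0$, the set $L\cdot(-T,T)$ is open by transversality. Hence $X_k$ is compact. We have $X_0=M$, and $X_k=\emptyset$ for large $k$. Since the empty set is good, it suffices to prove:

> If $X_{k+1}$ has a good open neighbourhood $U$, then $X_k$ has a good open neighbourhood.

We may assume that $X_k\ne\emptyset$.

**Choosing the neighbourhood.** The orbit of each point of the compact set $X_k\setminus U$ meets a leaf of depth $k$. So there are a finite union $L$ of depth $k$ leaves and a number $T>0$ such that
$$X_k\subset U\cup L\cdot(-T,T).$$
The leaves in $L$ are proper, and the other leaves in their closures have depth less than $k$ and so miss $X_k$. We can therefore cover $X_k$ by finitely many boxes, each meeting $L$ in at most one plaque. Let $P$ be their union.

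If $k=0$, then $P=M$. If $k\ge1$, then $X_k$ misses $S$, and we choose the boxes to miss $S$ too. In that case some orbit misses $S$, so by hypothesis $S$ is not a fibre. Either way, Lemma 4 gives a constant $C$ for $P$. We show that the open neighbourhood
$$V=P\cap\bigl(U\cup L\cdot(-T,T)\bigr)$$
of $X_k$ is good. Let $\gamma$ be an orbit segment in $V$, and let $\tilde\gamma$ be a lift, with endpoints $u$ and $v$.

**Counting crossings.** By Lemma 4, $u$ and $v$ lie in a connected union $Y$ of at most $C(d(u,v)+1)$ lifted boxes. By (N), the crossings of $\gamma$ with $L$ lift to crossings of $\tilde\gamma$ with distinct lifted leaves. Each of these lifted leaves separates $u$ from $v$ or contains one of them, so it meets $Y$. Each box in $Y$ meets at most one of them. Hence the number $m$ of crossings satisfies
$$m\le C(d(u,v)+1).$$

**Cutting.** The crossings cut $\gamma$ into at most $m+1$ arcs. On each arc, a point at least time $T$ from both ends is not in $L\cdot(-T,T)$, so it is in $U$. Each arc thus splits into at most three pieces, each of which lies in $U$ or has duration at most $T$.

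Pieces in $U$ have uniformly quasiconvex lifts because $U$ is good. Pieces of duration at most $T$ have lifts of uniformly bounded diameter. So, for some $R$ independent of $\gamma$, the path $\tilde\gamma$ is a concatenation of at most
$$3(m+1)\le 3(C+1)(d(u,v)+1)$$
paths that are $R$-quasiconvex. Every subsegment of $\gamma$ also lies in $V$ and satisfies the corresponding bound. By Lemma 3, $V$ is good. ∎

## 5. Proof of Theorem 1

Let $\Psi$ and $q$ be as in §2, and fix a compact leaf $S$. We first check the hypothesis of Theorem 2. Results of this kind are known [CLR, F1], but the case we need has a short direct proof.

**Lemma 5.** *If $S$ is a fibre, then every orbit of $\Psi$ meets $S$.*

*Proof.* Lift the fibration to $h:\mathbb H^3\cong\widetilde S\times\mathbb R\to\mathbb R$, so that the lifts of $S$ are the integer levels and $\Psi$ crosses them upward. Then $h$ never drops by more than $1$ along a forward $\Psi$-orbit. The function $h\circ q-h$ descends to $M$ and so is bounded. Hence $h$ never drops by more than a fixed constant along a forward $\Phi$-orbit.

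We claim that *$h$ is unbounded below on every nonempty open $\Phi$-invariant subset of $\mathbb H^3$.* Let $\alpha$ be a $\Psi$-orbit in $M$ such that $q(\alpha)$ is the orbit in (P3). Choose $s\in S$ off the blow-up annuli, which is possible because they are tangent to $\Psi$. In backward time $q(\alpha)$ accumulates at $q(s)$. Since $q^{-1}(q(s))=\{s\}$, compactness shows that $\alpha$ accumulates at $s$. So $\alpha$ crosses $S$ infinitely often in backward time, and $h$ is unbounded below on each lift of $\alpha$. The same then holds on each lift of $q(\alpha)$. These lifts have dense union, which proves the claim.

Now suppose that some $\Psi$-orbit misses $S$. Then $h$ is bounded on a lift of it, hence on the corresponding $\Phi$-orbit $x\cdot\mathbb R$, and hence on the $1$-neighbourhood of that orbit. By (P1a), every point of $W(x)$ is reached by flowing forward from this neighbourhood. So $h\ge b$ on $W(x)$ for some constant $b$.

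The set $\{h<b\}\cong\widetilde S\times(-\infty,b)$ is connected, so it lies in one component of $\mathbb H^3\setminus W(x)$. By (P2) there is another component. It is open and $\Phi$-invariant, and $h\ge b$ on it. This contradicts the claim. ∎

The next lemma says that orbits cannot make long round trips. The idea of sliding orbit segments into one unstable leaf is from [FM, §4].

**Lemma 6.** *For every $r$ there is $T$ such that, for the flow $\Phi$ on $\mathbb H^3$, $d(x,x\cdot t)\le r$ implies $|t|\le T$.*

*Proof.* First, each single orbit eventually leaves every bounded set, in both time directions. A $\Psi$-orbit accumulating at a point would cross the lifted leaf through that point infinitely often, contrary to (N). The property passes from $\Psi$ to $\Phi$ through $q$.

Suppose the lemma fails. Then there are segments $\gamma_i=x_i\cdot[0,t_i]$ with $t_i\to\infty$ and $d(x_i,x_i\cdot t_i)\le r$. After applying deck transformations and passing to a subsequence, we have $x_i\to x$. The $\gamma_i$ follow longer and longer pieces of the unbounded forward ray of $x$. Thus:

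$(*)$ *the endpoints of the $\gamma_i$ stay in a bounded set, and $\operatorname{diam}\gamma_i\to\infty$.*

Property $(*)$ survives passing to subsequences and to fellow travelling segments. By (P1c), we may therefore assume that all the $\gamma_i$ lie in $W(x)$. By (P2), a subsequence of their terminal points converges within $W(x)$ to a point $y$. By (P1b), we may then assume that all the $\gamma_i$ are initial segments of the backward ray of $y$. Now $(*)$ says that this ray returns to a bounded set at arbitrarily late times, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 5 and Theorem 2, the lifted orbit segments of $\Psi$ are $R_0$-quasiconvex for some $R_0$. The map $q$ moves points at most $c$, and the distance between two geodesics in $\mathbb H^3$ is convex. So the lifted orbit segments of $\Phi$ are $R$-quasiconvex, with $R=R_0+2c$. Let $T$ be given by Lemma 6 for $r=2R+1$.

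Let $y=x\cdot t$ for the flow $\Phi$. Divide $[x,y]$ into $n\le d(x,y)+1$ intervals of length at most $1$. Choose orbit points $x\cdot t_j$ within $R$ of the division points, with $t_0=0$ and $t_n=t$. Consecutive ones are at most $2R+1$ apart, so
$$|t|\le\sum_{j=1}^n|t_j-t_{j-1}|\le T\,\bigl(d(x,y)+1\bigr).\qquad∎$$

The same argument gives Theorem A of [FM].

**Corollary 7.** *Let $\Psi$ be transverse to a taut finite depth foliation of $M$ with a compact leaf that is not a fibre. Then $\Psi$ is quasigeodesic if and only if its orbit space in $\mathbb H^3$ is Hausdorff.*

*Proof.* The orbit space is Hausdorff exactly when $x_i\to x$ and $x_i\cdot t_i\to y$ together imply that $y=x\cdot t$ for some $t$. This holds for a quasigeodesic flow, because the $t_i$ are bounded.

Conversely, suppose it holds. For large $i$, the orbit of $x_i$ crosses the lifted leaf through $y$ both near time $t$ and near time $t_i$. By (N), the $t_i$ are bounded. Since $M$ is compact, the conclusion of Lemma 6 follows for $\Psi$. Theorem 2 and the last paragraph of the proof of Theorem 1 finish the argument. ∎
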